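\documentclass[aps,prc,twocolumn]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Hadronization in finite time from boost-invariant color interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A relativistic molecular dynamics for colored quarks is constructed on the light front, and it is proved to hadronize. At short distances it reproduces the Cornell dynamics of Li and Yang, with a softened core. Unlike that model, it is exactly invariant under boosts along the beam, and the force between separated neutral groups vanishes identically. For any number of quarks and every initial state, the system decouples after a finite time into color neutral clusters. These have constant four-momenta, which add up exactly to the initial one, and move with their relativistic velocities. The rest-frame size of each cluster is bounded by a polynomial in its own mass, independently of the multiplicity and energy of the event. The proof also gives an exact criterion for ending the evolution and a lower bound on the final transverse momenta. All results are analytic.
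\end{abstract}

\maketitle

\section{Introduction}

Perturbative Quantum Chromodynamics describes how partons are produced in a high energy collision, but not how they become hadrons. Event generators fill the gap with string fragmentation \cite{lund}, cluster decay \cite{cluster} or coalescence \cite{coal}. In these models the formation of color singlets is built into the rules.

Molecular dynamics (MD) tries to obtain it from equations of motion. Refs.~\cite{hofmann,scherer,tan} let classical quarks interact through a color dependent potential and observed the formation of neutral clusters. Li and Yang \cite{liyang} applied a semi-relativistic version with the Cornell potential \cite{cornell} to $pp$ collisions. Their forces act instantaneously in the laboratory frame, and quarks from hadrons above 50 GeV are left out. Their evolution is stopped when the clusters are 2 fm apart and have not changed for 10 fm/$c$. The evidence that it ends in hadrons is numerical.

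Recent color MD calculations still treat relativity only in part \cite{yasutake}. Covariant constrained MD \cite{sorge,marty,covqmd} has the difficulty that exact separability requires a different synchronization for each isolated cluster \cite{covqmd}. Poincar\'e invariance and separability can be combined by a recursive construction \cite{sokolov,coester}, but this does not determine how an evolution ends. The long time behavior of classical clusters is known rigorously for Newtonian particles with forces that vanish at large distances \cite{hunziker,derezinski,dg}. We know of no such result for a relativistic color MD.

In this paper, the model of Ref.~\cite{liyang} is given a boost-invariant form, and its hadronization is proved for every initial state. The construction combines Dirac's front form \cite{dirac}, the mass function of Bakamjian and Thomas \cite{bt,terentev,kp}, and the minimization over groupings used in string-flip models \cite{miyazawa,lenz,horowitz}. The proof follows the idea, due to Graf \cite{graf} and applied to classical systems in Refs.~\cite{derezinski,dg}, of using a convex function that ignores the inner structure of clusters. We build a different function, from the penalty of sum-of-norms clustering \cite{hocking,chiquet}. It allows the inertia of the quarks to change in time and gives polynomial bounds.

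The paper is arranged as follows. Sec.~II defines the model and derives its conservation laws. Sec.~III states and proves the hadronization theorem. Consequences for the final state are given in Sec.~IV, and Sec.~V discusses the limitations.

\section{The front-form molecular dynamics model for a quark system}

\subsection{The interacting potential}

Consider $N$ quarks and antiquarks with fixed colors and masses $m_i\ge m>0$. Represent the three colors by unit vectors $\vec w_i$ at $120^\circ$ in a plane, and the anticolors by their negatives. The color factors of Refs.~\cite{hofmann,liyang} are then
\begin{equation}
\alpha_{ij}=-\vec w_i\cdot\vec w_j .
\end{equation}
A set is neutral if $\sum_i\vec w_i=0$, and the whole system is assumed neutral. A neutral set of $n$ quarks has $\sum_{i<j}\alpha_{ij}=n/2$. For $n=2,3$ it is a meson or an (anti)baryon, and all its $\alpha_{ij}$ are at least $1/2$.

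Two features prevent the instantaneous model from producing free relativistic hadrons. The first is its frame dependence. Take a meson with quark masses $m$ and potential $ar$. Let it have momentum $P$ along $z$ and rotate on a transverse circular orbit, with relative momentum $q$ and spin $J=qr$. Each quark has energy $\omega=(m^2+q^2+P^2/4)^{1/2}$, and force balance requires $a\omega r=2q^2$. With $E=2\omega+ar$ and $q^3=a\omega J/2$, one finds
\begin{equation}
\label{rot}
\begin{split}
E^2-P^2&=4m^2+12q^2+a^2r^2>12\,(aJP/4)^{2/3},\\
v_z&=P/(E-ar).
\end{split}
\end{equation}
The mass at fixed spin grows without bound with $P$, and the velocity is not $P/E$. For $m=0.325$ GeV, $a=0.4$ GeV/fm and $J=1$, the mass is 1.14 GeV at rest and exceeds 3.4 GeV at $P=50$ GeV.

The second is the color van der Waals force \cite{greenberg}. Two neutral groups at a large distance $d$ have the interaction energy $(a/d)\sum_{ij}\vec w_i\cdot\vec w_j\,\delta\vec r_i\cdot\delta\vec r_j$ to leading order. Here $\delta\vec r_i$ and $\delta\vec r_j$ are the internal displacements perpendicular to the line joining the groups. The force on a quark therefore falls only as $1/t$ while they recede.

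We keep the Cornell interaction inside neutral sets, which will be called blocks. The contact collision of Ref.~\cite{liyang} is replaced by a softening length $r_0>0$,
\begin{equation}
V(r)=a\sqrt{r^2+r_0^2}-\frac{b}{\sqrt{r^2+r_0^2}}+c ,
\end{equation}
with $a>0$ and $b\ge0$. To keep masses positive, $c$ is chosen so that $V(0)\ge-2(1-\theta)m$ for some $0<\theta\le1$. A block $B$ of $n$ quarks has the potential
\begin{equation}
U_B=\sum_{i<j}\alpha_{ij}V(r_{ij})+W_B .
\end{equation}
For mesons and baryons $W_B=0$. For $n\ge4$ we set
\begin{equation}
W_B=a\sum_{i<j}h(r_{ij}-nR),
\end{equation}
where $h(x)=x^3/(x^2+r_0^2)$ for $x>0$ and $h(x)=0$ otherwise. The length $R>0$ is a free parameter. The term $W_B$ stops distant hadrons from remaining in one block.

We need a lower bound on $U_B$, which follows from Schoenberg's argument \cite{schoenberg}. One has
\begin{equation}
\begin{split}
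V(r)-V(0)=\int_0^\infty&\frac{du}{\sqrt\pi}\,e^{-ur_0^2}\Big(\frac{a}{2u^{3/2}}+\frac{b}{u^{1/2}}\Big)\\
&\times(1-e^{-ur^2}).
\end{split}
\end{equation}
For a neutral set,
\begin{equation}
\sum_{i<j}\alpha_{ij}(1-e^{-ur_{ij}^2})=\frac12\sum_{i,j}\vec w_i\cdot\vec w_j\,e^{-ur_{ij}^2}\ge0 ,
\end{equation}
because a Gaussian has a positive Fourier transform. Hence $\sum_{i<j}\alpha_{ij}[V(r_{ij})-V(0)]\ge0$.

Let $\rho_B=\max r_{ij}$ and $x_+=\max(x,0)$. For $n\le3$ use $V(r)-V(0)\ge a(r-r_0)_+$, and for $n\ge4$ use $h(x)\ge(x-r_0)_+$. In both cases
\begin{equation}
\label{Ubound}
U_B\ge-(1-\theta)nm+\frac a2(\rho_B-nR-r_0)_+ .
\end{equation}

\subsection{Dynamics}

The evolution parameter is $s=t+z$. Quark $i$ has the position $\vec x_i=(\vec x_{i\perp},y_i)$, with $y=(t-z)/2$, and the momenta $\vec p_{i\perp}$ and $k_i=E_i+p_{iz}>0$. At fixed $s$, $|\vec x_i-\vec x_j|$ is the ordinary spatial distance. The Hamiltonian represents $(E-P_z)/2$, and Hamilton's equations are
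\begin{equation}
\label{ham}
\begin{aligned}
\dot{\vec x}_{i\perp}&=\partial H/\partial\vec p_{i\perp},&
\dot{\vec p}_{i\perp}&=-\partial H/\partial\vec x_{i\perp},\\
\dot y_i&=-\partial H/\partial k_i,&
\dot k_i&=\partial H/\partial y_i .
\end{aligned}
\end{equation}

For any set of quarks define $K=\sum k_i$, $\vec P_\perp=\sum\vec p_{i\perp}$, $\xi_i=k_i/K$, and the center $\vec X=(\vec X_\perp,Y)=\sum\xi_i\vec x_i$. The standard internal momenta \cite{terentev,kp} are fixed by
\begin{equation}
\begin{gathered}
\vec q_{i\perp}=\vec p_{i\perp}-\xi_i\vec P_\perp,\qquad
{\cal M}_0^2=\sum_i\frac{q_{i\perp}^2+m_i^2}{\xi_i},\\
\omega_i+q_{iz}=\xi_i{\cal M}_0,\qquad \omega_i=\sqrt{m_i^2+\vec q_i^{\,2}} .
\end{gathered}
\end{equation}
They satisfy $\sum\vec q_i=0$ and $\sum\omega_i={\cal M}_0$, and
\begin{equation}
\label{free}
\frac{P_\perp^2+{\cal M}_0^2}{K}=\sum_i\frac{p_{i\perp}^2+m_i^2}{k_i}.
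\end{equation}
With $\vec v_i=\vec q_i/\omega_i$, the internal positions are
\begin{equation}
\label{rdef}
\begin{split}
\vec r_i&=\vec x_{i\perp}-\vec X_\perp-t_i(\vec e_z+\vec v_i),\\
t_i&=\big[K(y_i-Y)-\vec P_\perp\cdot(\vec x_{i\perp}-\vec X_\perp)\big]/{\cal M}_0 .
\end{split}
\end{equation}
They are the rest-frame positions, extrapolated to equal rest-frame time. Using $\sum\xi_it_i=0$ and ${\cal M}_0d\xi_i=(\vec e_z+\vec v_i)\cdot d\vec q_i-\xi_id{\cal M}_0$, one gets
\begin{equation}
\begin{split}
\sum_i&(\vec x_{i\perp}\cdot d\vec p_{i\perp}-y_idk_i)\\
&=\vec X_\perp\cdot d\vec P_\perp-YdK+\sum_i\vec r_i\cdot d\vec q_i ,
\end{split}
\end{equation}
so the change of variables is canonical.

A block is assigned the mass and front-form energy
\begin{equation}
{\cal M}_B={\cal M}_0+U_B,\qquad
{\cal E}_B=\frac{P_{B\perp}^2+{\cal M}_B^2}{2K_B},
\end{equation}
with $U_B$ evaluated at its internal positions. The flow of ${\cal E}_B$, written in the proper time $d\tau={\cal M}_B\,ds/K_B$, is
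\begin{equation}
\label{internal}
\frac{d(\vec r_i-\vec r_j)}{d\tau}=\vec v_i-\vec v_j,\qquad
\frac{d\vec q_i}{d\tau}=-\nabla_iU_B .
\end{equation}
When $W_B=0$ these are the equations of Ref.~\cite{liyang}, now taken in the rest frame of the block. They do not involve its total momentum.

Nearby quarks should belong to the same block. Let $d_{ij}$ be the distance $|\vec r_i-\vec r_j|$ computed for the pair $\{i,j\}$ alone. Separating the pair costs
\begin{equation}
T_{ij}=\frac{m^2}{k_i+k_j}\left(\frac{2R-d_{ij}}{d_{ij}-R}\right)^3,\quad R<d_{ij}<2R ,
\end{equation}
with $T_{ij}=\infty$ for $d_{ij}\le R$ and $T_{ij}=0$ for $d_{ij}\ge2R$. For a partition $\pi$ of the system into neutral blocks, put
\begin{equation}
\label{H}
H_\pi=\sum_{B\in\pi}{\cal E}_B+{\sum_{i<j}}'\,T_{ij},\qquad H=\min_\pi H_\pi ,
\end{equation}
where the primed sum runs over pairs in different blocks. The Hamiltonian $H$ selects the grouping with the smallest total invariant mass. We write $H_A$ for the same construction applied to a neutral subset $A$.

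If all $d_{ij}$ and all internal distances of the whole system are below $R$, only the one-block partition has finite energy, and its $W_B$ vanishes. Any finite stretch of a center-of-mass trajectory of Ref.~\cite{liyang}, with the softened core, is therefore reproduced exactly when $R$ is large enough.

Call $\pi$ active at a state $Z$ if $H_\pi(Z)=H(Z)$. The one-block energy is always finite, and each $H_\pi$ is $C^2$ where it is finite. By continuity, only partitions active at $Z$ can be active near $Z$. Let $\Gamma_\pi$ be the vector field (\ref{ham}) of $H_\pi$. A solution is an absolutely continuous curve that obeys, for almost all $s$,
\begin{equation}
\label{eom}
\dot Z=\sum_{\pi\ {\rm active}}\mu_\pi\Gamma_\pi(Z),\qquad \mu_\pi\ge0,\quad\sum\mu_\pi=1 .
\end{equation}
Away from ties this is Hamilton's equation. At a tie between two partitions, $H_\pi-H_{\pi'}$ changes at the rate $\{H_\pi,H_{\pi'}\}$ under either flow. If this rate is nonzero, the trajectory simply changes its grouping. At degenerate ties we admit every solution of Eq.~(\ref{eom}).

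The set of allowed velocities in Eq.~(\ref{eom}) is nonempty, compact and convex, and it is upper semicontinuous in $Z$. These are the hypotheses of the local existence theorem for differential inclusions \cite{filippov}, so a solution starts from every state.

The variables $\xi_i$, $\vec q_i$, $\vec r_i$ and $d_{ij}$ are unchanged by translations and by the boosts
\begin{equation}
\label{boost}
\begin{split}
&(k_i,s)\to e^{\chi}(k_i,s),\qquad y_i\to e^{-\chi}y_i;\\
&\vec p_{i\perp}\to\vec p_{i\perp}+k_i\vec\beta,\qquad
\vec x_{i\perp}\to\vec x_{i\perp}+s\vec\beta,\\
&\qquad y_i\to y_i+\vec\beta\cdot\vec x_{i\perp}+s\beta^2/2 .
\end{split}
\end{equation}
The first multiplies every $H_\pi$ by $e^{-\chi}$. The second adds $\vec\beta\cdot\vec P_\perp+K\beta^2/2$ to every $H_\pi$. Both preserve the active partitions and the action $\int[\sum(\vec p_{i\perp}\cdot d\vec x_{i\perp}-k_idy_i)-H_\pi ds]$. They therefore map solutions to solutions, as do rotations about the beam.

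\subsection{Conservation laws and range of the forces}

In the canonical variables of a block, ${\cal E}_B$ is independent of $\vec X_B$ and is proportional to $1/K_B$. Its flow thus conserves the total $K$ and $\vec P_\perp$, and changes $\sum k_i\vec x_i$ at the rate $(\vec P_{B\perp},{\cal E}_B)$. The same argument for a pair shows that $T_{ij}$ conserves $K$ and $\vec P_\perp$ and contributes the rate $(\vec0,T_{ij})$.

For an active $\pi$, the function $H_\pi-H$ has a minimum at the current time. Hence $\dot H_\pi=\dot H$ for almost all $s$, and
\begin{equation}
\dot H=\sum_\pi\mu_\pi\dot H_\pi=\sum_{\pi,\pi'}\mu_\pi\mu_{\pi'}\{H_\pi,H_{\pi'}\}=0 .
\end{equation}
Every solution therefore conserves the four-momentum $(K,\vec P_\perp,H)$ and satisfies
\begin{equation}
\label{center}
\frac{d}{ds}\sum_ik_i\vec x_i=(\vec P_\perp,H).
\end{equation}
Since $E=K/2+H$ and $P_z=K/2-H$, the center moves on a straight world line with velocity $\vec P/E$. This holds through all changes of grouping.

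Eq.~(\ref{Ubound}) and ${\cal M}_0\ge nm$ give
\begin{equation}
\label{Mbound}
{\cal M}_B\ge\theta{\cal M}_0+\frac a2(\rho_B-nR-r_0)_+ .
\end{equation}
Define the total mass by $M^2=2KH-P_\perp^2$. For an active partition, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{Mtot}
M\ge\sum_B{\cal M}_B\ge\theta Nm .
\end{equation}
The boosts (\ref{boost}) bring the system to its rest frame, where $K=M$, $\vec P_\perp=0$ and $H=M/2$. We work in this frame and introduce
\begin{equation}
\label{const}
\begin{gathered}
\varepsilon=\Big(\frac{\theta m}{M}\Big)^2,\qquad
\rho(M)=\frac{2M}{a}+\frac{MR}{\theta m}+r_0,\\
L=\frac{8\rho(M)}{\theta\varepsilon^{3/2}} .
\end{gathered}
\end{equation}
By Eqs.~(\ref{Mbound}) and (\ref{Mtot}), $N^2\le1/\varepsilon$, and every block of an active partition has $\rho_B\le\rho(M)$. Also $2R\le\rho(M)$.

Eqs.~(\ref{free}) and (\ref{Mbound}) imply $\sum(p_{i\perp}^2+m_i^2)/k_i\le M/\theta^2$. It follows that
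\begin{equation}
\label{kbound}
k_i\ge\varepsilon M .
\end{equation}
It also follows that, for any subset $S$, one has $\xi_i\ge\varepsilon$, and that its ${\cal M}_0/K_S$ and $|\vec P_{S\perp}|/K_S$ are at most $1/(\theta\sqrt\varepsilon)$.

Now suppose the internal distances of $S$ are at most $\rho=\rho(M)$. Since $\sum\omega_ir_{iz}=-{\cal M}_0\sum\xi_it_i=0$, we have $|r_{iz}|\le\rho$. Moreover $1+v_{iz}=\xi_i{\cal M}_0/\omega_i\ge\varepsilon$, so $|t_i|\le\rho/\varepsilon$. Eq.~(\ref{rdef}) then gives
\begin{equation}
|\vec x_{i\perp}-\vec x_{j\perp}|\le\frac{3\rho}{\varepsilon},\qquad
|y_i-y_j|\le\frac{5\rho}{\theta\varepsilon^{3/2}},
\end{equation}
so $|\vec x_i-\vec x_j|\le L$. Thus every active block has spatial diameter at most $L$. Likewise, $|\vec x_i-\vec x_j|>L$ implies $d_{ij}>2R$, so that $T_{ij}$ vanishes in a neighborhood. This has two consequences.

\emph{Global existence.} Each term of an active $H_\pi$ either vanishes locally or depends on momenta and coordinate differences in a compact set on which it is $C^2$. The right-hand side of Eq.~(\ref{eom}) is therefore bounded. With Eq.~(\ref{kbound}), every solution extends to all $s\ge0$, and $|\vec x_i(s)|\le C(1+s)$ for some constant $C$.

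\emph{Separation.} Suppose a set $A$ is farther than $L$ from its complement $A'$. No active block meets both, so both are neutral and $H=H_A+H_{A'}$ near the state. Every active partition is a union of active partitions of $A$ and of $A'$. Hence $A$ obeys its own equation (\ref{eom}) and its own conservation laws. In particular:

\smallskip
\noindent(S) \emph{While a set stays farther than $L$ from all other quarks, its $\sum k_i$ is constant and its $\sum k_i\vec x_i$ is an affine function of $s$.}
\smallskip

\noindent This includes the set of all quarks.

\section{Hadronization under the color interactions}

\subsection{Initial state}

Any neutral state may be given at $s=0$. For a $pp$ collision one can take the momenta from a generator, as in Ref.~\cite{liyang}, and place the quarks on the collision disc $t=z=0$. This disc is invariant under boosts along the beam, and no formation or free flow time is needed. It lies in both planes $t\pm z=0$. Choosing the two fronts with equal probability therefore makes the ensemble forward--backward symmetric. The result below does not depend on these choices.

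\subsection{Evolution and hadronization}

\noindent\textbf{Theorem.} \emph{For every solution of Eq.~(\ref{eom}) there are a finite time $s_*$ and a partition of the quarks into neutral clusters $A$ with the following properties for $s\ge s_*$.}

(i) \emph{$H=\sum_AH_A$ in a neighborhood of the state, and each cluster follows its own equations of motion.}

(ii) \emph{A cluster of $n_A$ quarks has a constant four-momentum, with mass $M_A\ge\theta n_Am$. These four-momenta add up to the initial one. The center of the cluster moves on a straight world line with velocity $\vec P_A/E_A$.}

(iii) \emph{In its rest frame, the cluster has diameter at most}
\begin{equation}
\label{D}
D(M_A)=\frac{40}{\theta}\Big(\frac{M_A}{\theta m}\Big)^{9}\rho(M_A).
\end{equation}

The difficulty is that quarks may be exchanged indefinitely, and that the weights $k_i$ change whenever they interact. We first show that property (S) alone makes the distribution of the quarks spread in a convex way, up to a fixed error.

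\smallskip
\noindent\textbf{Lemma.} \emph{Let the points $\vec x_i(s)$ and the weights $k_i(s)\ge\varepsilon M$, with $\sum k_i\le M$, be continuous and satisfy (S) on an open interval of positive times. Let $F$ be convex on $\mathbf{R}^3$ with Lipschitz constant $\Lambda$. For $\sigma=1$ or $\sigma=s$, put}
\begin{equation}
e(s)=\sum_ik_i\,\sigma F(\vec x_i/\sigma).
\end{equation}
\emph{Then there is a convex function $G(s)$ such that}
\begin{equation}
\label{lemma}
e(s)-\Lambda ML/\varepsilon\le G(s)\le e(s).
\end{equation}

\emph{Proof.} The Legendre transform $F^*$ is convex, lower semicontinuous, bounded below, and infinite for $|\vec u|>\Lambda$. One has $\sigma F(\vec x/\sigma)=\max_{\vec u}[\vec u\cdot\vec x-\sigma F^*(\vec u)]$. With $\lambda=L/(\varepsilon M)$, define $G(s)=\max_u\Phi(s,u)$, where $u=(\vec u_1,\vec u_2,\dots)$ and
\begin{equation}
\begin{split}
\Phi(s,u)={}&\sum_ik_i[\vec u_i\cdot\vec x_i-\sigma F^*(\vec u_i)]\\
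&-\lambda\sum_{i<j}k_ik_j|\vec u_i-\vec u_j| .
\end{split}
\end{equation}
The last term has magnitude at most $\lambda\Lambda M^2$, which gives Eq.~(\ref{lemma}). Locally in $s$, the maximizers lie in a fixed compact set on which $F^*$ is bounded. Hence $G$ is continuous.

Take a maximizer at time $s_0$. Replace $\vec u_i$ and $\vec u_j$ by their common mean $(k_i\vec u_i+k_j\vec u_j)/(k_i+k_j)$. By convexity, this does not increase the sum of the $F^*$ terms, nor the penalty involving any third point. Keeping the linear terms and the penalty of the pair, $\Phi$ increases by at least
\begin{equation}
k_ik_j|\vec u_i-\vec u_j|\left(\lambda-\frac{|\vec x_i-\vec x_j|}{k_i+k_j}\right).
\end{equation}
Since $\lambda(k_i+k_j)\ge2L$, a maximizer must have $\vec u_i=\vec u_j$ whenever $|\vec x_i-\vec x_j|<2L$.

Group the points by the value of $\vec u_i$. Different groups are at least $2L$ apart at $s_0$, and so more than $L$ apart at nearby times. With $u$ held fixed, $\Phi$ depends on the trajectory only through $\sum k_i$ and $\sum k_i\vec x_i$ of each group. By (S), it is affine in $s$ near $s_0$. It lies below $G$ and equals $G$ at $s_0$.

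So $G$ has a local supporting line at every point. Suppose $G$ rose above one of its chords, and consider the last point at which the excess is largest. The supporting line there must be parallel to the chord. The excess is then equally large slightly later, a contradiction. Hence $G$ is convex. \hfill$\diamond$
\smallskip

The lemma also applies to the distance from a finite set $\Omega=\{\vec\zeta_1,\dots,\vec\zeta_n\}$ with $n\le N$, because
\begin{equation}
\label{dc}
{\rm dist}(\vec x,\Omega)=\sum_j|\vec x-\vec\zeta_j|-\max_j\sum_{l\ne j}|\vec x-\vec\zeta_l| .
\end{equation}
The two terms are convex, with Lipschitz constants at most $N$ and $N-1$. The theorem now follows in four steps, the first three in the rest frame of the system.

\emph{Step 1: asymptotic velocities.} Take $\sigma=s$. The function $G$ is convex and $O(s)$, so $G/s$ converges. Thus $\sum k_iF(\vec x_i/s)$ converges for every Lipschitz convex $F$.

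Choose times $s_n\to\infty$ along which each $\vec x_i/s$ tends to a limit, and let $\Omega$ be the set of these limits. By Eq.~(\ref{dc}), $\sum k_i\,{\rm dist}(\vec x_i/s,\Omega)$ converges. Its limit is zero, as the times $s_n$ show. By Eq.~(\ref{kbound}), each $\vec x_i/s$ approaches the finite set $\Omega$. Being continuous, it converges to one point $\vec\nu_i$ of that set.

\emph{Step 2: bounded relative motion.} Quarks with different $\vec\nu_i$ are more than $L$ apart after some time $s_1$. Consider one class with a common value $\vec\nu$, and put $\vec x_i'=\vec x_i-s\vec\nu$. For $s>s_1$ these points satisfy (S) by themselves.

Apply the lemma with $\sigma=1$ and $F=|\vec x|$. Then $G$ is convex and $o(s)$, so it cannot increase. Eqs.~(\ref{lemma}) and (\ref{kbound}) show that all $\vec x_i'$ stay bounded.

\emph{Step 3: decoupling.} For $\sigma=1$ and any Lipschitz convex $F$, the function $G$ of this class is now convex and bounded, so it converges. The upper and lower limits of $\sum k_iF(\vec x_i')$ therefore differ by at most $\Lambda ML/\varepsilon$.

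Choose a new sequence of times along which all $\vec x_i'$ converge, and let $\Omega$ be the set of their limits. The lower limit of $\sum k_i\,{\rm dist}(\vec x_i',\Omega)$ is zero. By Eq.~(\ref{dc}), its upper limit is at most $(2N-1)ML/\varepsilon$. At all late times we thus have
\begin{equation}
{\rm dist}(\vec x_i',\Omega)\le\delta\equiv2NL/\varepsilon^2 .
\end{equation}

Link two points of $\Omega$ if their distance is at most $2\delta+L$. The $\delta$-neighborhoods of different connected components are more than $L$ apart. By continuity, each quark stays in one of them. This divides the class into groups that never again come within $L$ of each other. Each group has diameter at most
\begin{equation}
N(2\delta+L)\le\frac{5N^2L}{\varepsilon^2}\le\frac{5L}{\varepsilon^3}=D(M).
\end{equation}
Doing this for every class, and using the separation property of Sec.~II\,C, gives a partition into neutral clusters with property (i). Property (ii) follows by applying the conservation laws and Eqs.~(\ref{center}) and (\ref{Mtot}) to each cluster.

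\emph{Step 4: the size of each cluster.} Among the partitions that have property (i) at all late times, take one with the largest number of clusters. Each cluster $A$ is itself a solution, with mass $M_A$. Boost it to its own rest frame and apply Steps 1--3 to it alone. This divides it into eventually decoupled groups of diameter at most $D(M_A)$.

Property (i) is preserved by the boosts (\ref{boost}). By maximality there can be only one such group. This proves (iii) and completes the proof. \hfill$\diamond$

\subsection{Hadron identification}

A final cluster with two or three quarks has no other neutral partition. It obeys Eq.~(\ref{internal}) exactly, and its mass $M_A={\cal M}_0+U_A$ is independent of its momentum and of the time at which it is evaluated. The assignment of hadron species by flavor and mass in Ref.~\cite{liyang} can therefore be made with a true invariant mass. Its internal distances also obey the much stronger bound $r_{ij}\le2M_A/a+r_0$, by the argument leading to Eq.~(\ref{Mbound}). A larger final cluster is a multiquark state that remains bounded forever.

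The empirical rule for ending the evolution can be replaced by an exact one. Work in the rest frame of the event. Suppose that at time $s_1$ an active partition contains only mesons and baryons, and that the lines
\begin{equation}
\label{lines}
\vec X_B(s_1)+(s-s_1)\,(\vec P_{B\perp},{\cal E}_B)/K_B
\end{equation}
stay more than $3L$ apart for all $s\ge s_1$. Then these hadrons and their four-momenta are final.

To see this, note that each quark is within $L$ of the center of its block, so the blocks are more than $L$ apart at $s_1$. As long as this remains true they are decoupled. They then keep diameters at most $L$, and their centers follow the lines (\ref{lines}). By continuity, there is no first time at which the distance between two blocks falls to $L$.

Conversely, if the final state consists of mesons and baryons with distinct velocities, the theorem guarantees that this test is passed after a finite time.

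\section{Analytic results from the model}

\subsection{Rapidity dependence}

Boosting an initial state along the beam by the rapidity $\chi$ boosts its whole evolution. The final clusters keep their quark content, masses and transverse momenta, and their rapidities shift by $\chi$. The numbers of mesons, baryons and multiquark states are unchanged. The same statement holds for any group from the moment it decouples, whatever the other quarks do.

In Ref.~\cite{liyang}, multiquark states are concentrated at very forward and backward pseudorapidity, and fast quarks are excluded because they hardly separate. In the present model, the overall speed of an isolated group has no influence on whether it stays bound. The theorem applies at all momenta, so no energy cut is required.

\subsection{Transverse momenta}

The lemma also bounds the final spectrum in terms of the evolution at finite times. Work in the rest frame of the event, take $\sigma=s$, and let $\vec\nu_A=(\vec P_{A\perp},H_A)/K_A$ for each final cluster. By the theorem, the asymptotic slope of $G$ is $\sum_AK_AF(\vec\nu_A)$. No chord of a convex function is steeper than its asymptotic slope. For any $0<s_1<s_2$ and any Lipschitz convex $F$, therefore,
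\begin{equation}
\sum_AK_AF(\vec\nu_A)\ge\frac{e(s_2)-e(s_1)-\Lambda ML/\varepsilon}{s_2-s_1}.
\end{equation}
The choice $F=|\vec x_\perp|$ gives
\begin{equation}
\label{pt}
\sum_A|\vec P_{A\perp}|\ge\frac{\big[\sum_ik_i|\vec x_{i\perp}|\big]_{s_1}^{s_2}-ML/\varepsilon}{s_2-s_1}.
\end{equation}
Up to a fixed error, transverse expansion that has already occurred cannot be undone by later color interactions. Once the right-hand side of Eq.~(\ref{pt}) is positive, the system is certain to end in more than one cluster.

\section{Summary and discussions}

In this paper, the Cornell molecular dynamics of Ref.~\cite{liyang} has been extended to a model that is boost invariant along the beam, conserves four-momentum exactly, and has no force between distant hadrons. In this model hadronization is a theorem. Every solution decouples in finite time into bounded neutral clusters that move as free relativistic particles, with sizes controlled by their own masses. The proof covers any number of quarks, arbitrary momenta, and any number of quark exchanges.

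The result has the following limits.

(1) It concerns the Hamiltonian (\ref{H}). Some change of the instantaneous model is unavoidable, since Eq.~(\ref{rot}) shows that property (ii) is false there.

(2) Rotations that tilt the beam axis are not exact symmetries while several blocks interact, and the forces are not retarded. The long time argument needs only bounded speeds, bounded weights and exact separation with property (S). It can therefore be used for other dynamics that have these properties.

(3) The time $s_*$ is finite, but no bound on it is given, and bound multiquark states are not excluded. The constants $L$ and $D$ are worst-case bounds, far larger than hadronic sizes.

(4) No simulation or comparison with data has been made. That would require a choice of $R$, $r_0$ and $c$, and an efficient search for the active partition.

\end{document}
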